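\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\vir}{\mathfrak{vir}}
\newcommand{\uea}{\mathcal{U}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\Irr}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\HL}{\mathcal{H}^{\mathrm{L}}}
\newcommand{\HR}{\mathcal{H}^{\mathrm{R}}}
\newcommand{\hL}{{h^{\mathrm{L}}}}
\newcommand{\hR}{{h^{\mathrm{R}}}}
\newcommand{\xR}{x^{\mathrm{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xb}{\overline{X}{}^{\eps}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
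\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{On the Classification of Staggered Virasoro Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A staggered Virasoro module is an indecomposable extension of one highest weight module by another on which $L_0$ has Jordan blocks. Kyt\"ol\"a and Ridout proved that, once the two highest weight modules are fixed, the staggered modules form a possibly empty affine subspace of a vector space of dimension at most two, with explicit coordinates and explicit equations. A short proof of their theorem is given here. The coordinates and the equations both come from the first cohomology of the positive Virasoro modes, taken at different weights. This cohomology is computed from the injectivity of dual Verma modules, with no dimension counting and no division into cases.
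\end{abstract}

\maketitle

\section{Introduction} \label{secIntro}

Logarithmic conformal field theory requires Virasoro modules on which $L_0$ cannot be diagonalised \cite{Gur}. The most basic of these are built from two highest weight modules, one a submodule and the other the corresponding quotient, and are said to be \emph{staggered}. Gaberdiel and Kausch met them in fusion products \cite{GK}. The two constituents need not determine the result: a given pair may admit no staggered module, exactly one, or a continuous family.

Rohsiepe began the systematic study of this phenomenon, working at the central charges $c_{1,q}$ \cite{Roh}. The general theorem is due to Kyt\"ol\"a and Ridout \cite[Theorem~8.1]{KR}. It identifies a staggered module by at most two numbers, the \emph{beta-invariants}, and decides which values occur through at most four affine equations. The theorem has since been applied, for instance, to the triplet $W$-algebras \cite{Nak}, but we know of no proof other than the original.

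That proof is elementary but long. It first moves the data of a staggered module into a small submodule by a sequence of projections. It then separates four structural cases, describes the admissible data in each by families of linear functionals, and counts dimensions with partition numbers. Further arguments show that the beta-invariants are independent and treat non-Verma quotients, first away from certain critical ranks and then at them.

Our proof of the full theorem replaces these steps by one computation. The space of data modulo gauge transformations is a first cohomology group of the positive modes. A highest weight module is filtered by the ranks of its singular vectors, and the injectivity of dual Verma modules shows that just one layer of this filtration contributes to the group. Each simple summand of that layer contributes one dimension, with a beta-invariant as its coordinate. The obstructions to having a non-Verma quotient lie in the same group at higher weights, so the same computation supplies the affine equations. Beyond the Poincar\'e-Birkhoff-Witt theorem and the Feigin-Fuchs description of Verma modules, both also used in \cite{KR}, we need only the basic properties of $\Ext$.

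Several ingredients are not ours. The statement, the invariants, the necessary conditions and the plan of treating Verma quotients first are taken from \cite{KR}, which builds on \cite{Roh}. Rohsiepe already observed that his moduli space is an affine subspace of an $\Ext^1$ group \cite[Remark~5.13]{Roh}. Testing existence by looking for singular vectors goes back to Mathieu and Ridout \cite{MR}. The cohomology of the positive modes with \emph{simple} coefficients was found by Goncharova for the trivial module \cite{Gon}, by Rocha-Caridi and Wallach for its block \cite{RW}, and by Boe, Nakano and Wiesner in general \cite{BNW}. The last authors use it to compute extensions of Verma modules by simple modules with $L_0$ diagonalisable. Lemma~\ref{lemSimple} is an easy part of their cohomology result, and we prove it directly by a standard dimension shift. What we add is the passage to all highest weight modules in Theorem~\ref{thmKey}, and the deduction from it of both halves of the classification.

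Section~\ref{secNotation} recalls the structure of Verma modules. Section~\ref{secStag} derives the necessary conditions and restates the problem in terms of extensions. The cohomology is computed in Section~\ref{secCohom}. It is applied to Verma quotients in Section~\ref{secVerma} and to arbitrary quotients in Section~\ref{secGeneral}. The theorem is assembled in Section~\ref{secSummary}.

\section{Notation and Background} \label{secNotation}

The Virasoro algebra $\vir$ has basis $L_n$ ($n \in \mathbb{Z}$) and $C$, with $C$ central and
\[
[L_m , L_n] = (m-n) L_{m+n} + \tfrac{1}{12} (m^3 - m) \delta_{m+n,0} \, C .
\]
We fix $c \in \CC$ and work with modules over $\uea$, the enveloping algebra of $\vir$ modulo $C - c$. Let $\vir^{\pm}$ be the span of the $L_n$ with $\pm n > 0$, let $\uea^{\pm}$ be its enveloping algebra, and let $\uea^{\geqslant 0}$ be generated by $\uea^+$ and $L_0$. The modes $L_1$ and $L_2$ generate $\uea^+$. We write $\dagger$ for the linear anti-involution with $L_n^{\dagger} = L_{-n}$.

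The generalised $L_0$-eigenspace of a module $\sM$ with eigenvalue $\lambda$ is denoted by $\sM_{\lambda}$, and its elements have \emph{weight} $\lambda$. A \emph{singular vector} is a non-zero $L_0$-eigenvector killed by $\vir^+$. The Verma module $\Ver_h$ is free over $\uea^-$ on a singular vector $v_h$ of weight $h$. Its non-zero quotients are the \emph{highest weight modules}. They are indecomposable, and the simple one is denoted by $\Irr_h$. Because $\uea^-$ has no zero-divisors, a singular vector of weight $\mu$ in $\Ver_h$ generates a copy of $\Ver_{\mu}$.

We use the structure theory of Verma modules in the following form, which covers the point, link, chain and braid types at once. Proofs may be found in \cite{Ast,IK}.

\begin{theorem}[Feigin and Fuchs \cite{FF}] \label{thmFF}
Let $h \in \CC$.
\begin{enumerate}
\item[(a)] Up to scalars, $\Ver_h$ has at most one singular vector of each weight. It can be \emph{normalised} as $Y v_h$, where $Y \in \uea^-$ contains the pure power of $L_{-1}$ with coefficient $1$.
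\item[(b)] Every submodule of $\Ver_h$ is generated by singular vectors.
\item[(c)] The normalised singular vectors fall into consecutive \emph{ranks} $0, 1, 2, \ldots$, finite or infinite in number, with only $v_h$ in rank $0$ and at most two in any rank. For two distinct ones, $w' \in \uea w$ if and only if $\rank w' > \rank w$.
\end{enumerate}
\end{theorem}

Thus a submodule is generated by its singular vectors of least rank. The maximal proper submodule is generated by those of rank $1$, which are called \emph{prime}. If $w$ has rank $k$, then the singular vectors of rank $j \geqslant 1$ in the Verma module $\uea w$ are those of rank $k+j$ in $\Ver_h$. Products of normalised elements of $\uea^-$ are normalised.

Now let $\sM$ be a non-zero quotient of $\Ver_h$. \emph{Every singular vector $w$ of $\sM$ is the image of a singular vector of $\Ver_h$.} Indeed, the preimage of $\uea w$ is generated by singular vectors. Their images generate $\uea w$, so one of them is a non-zero multiple of $w$. Singular vectors of $\sM$ therefore inherit a rank and a normalisation. Whenever we list or count them, we mean the normalised ones.

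Let $\sM^k$ be the submodule generated by the singular vectors of rank $k$, and put $\sM^{-1} = \sM$. Then $\sM = \sM^0 \supseteq \sM^1 \supseteq \cdots$ and
\begin{equation} \label{eqnLayers}
\sM^k / \sM^{k+1} \cong \bigoplus_{\mu} \Irr_{\mu},
\end{equation}
where $\mu$ runs over the weights of the rank $k$ singular vectors of $\sM$. To see this, let $w$ be such a vector. It does not lie in $\sM^{k+1}$, whose weights are all higher, whereas the maximal proper submodule of $\uea w$ does. So $w$ generates a simple submodule of the quotient, and a sum of non-isomorphic simple modules is direct.

\section{Staggered Modules} \label{secStag}

Fix a \emph{left module} $\HL$ and a \emph{right module} $\HR = \Ver_{\hR} / \sJ$. These are highest weight modules, generated by singular vectors $x$ and $\xR$ of weights $\hL$ and $\hR$. Let $\Xb v_{\hR}$ be the singular vectors of least rank in $\sJ$. They generate $\sJ$, and the label $\eps$ takes $\mathbf{n} \in \{0,1,2\}$ values. Consider an extension
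\begin{equation} \label{eqnSES}
0 \longrightarrow \HL \longrightarrow \sS \overset{\pi}{\longrightarrow} \HR \longrightarrow 0 .
\end{equation}
The Jordan blocks of $L_0$ on $\sS$ have size at most $2$. One calls $\sS$ \emph{staggered} if it is indecomposable and $L_0$ is not diagonalisable on it. Our aim is to describe the set $\mathbb{S}$ of isomorphism classes of such modules.

Choose $y \in \sS_{\hR}$ with $\pi(y) = \xR$, and define elements of $\HL$ by
\[
\omega_0 = (L_0 - \hR) y, \qquad \omega_1 = L_1 y, \qquad \omega_2 = L_2 y .
\]
The vector $y$ is unique up to adding an element of $\HL_{\hR}$, which does not affect $\omega_0$.

\begin{proposition} \label{propNecessary}
If $\sS$ is staggered, then $\omega_0$ is a singular vector of $\HL$ and $\Xb \omega_0 = 0$ for each $\eps$.
\end{proposition}
\begin{proof}
The nilpotent part of $L_0$ acts on $\sS_{\lambda}$ as $L_0 - \lambda$. It is a module endomorphism, because $(L_0 - \lambda + n) L_n = L_n (L_0 - \lambda)$. It is non-zero, kills $\HL$ and has its image in $\HL$. It therefore induces a non-zero homomorphism $\HR \to \HL$ with $\xR \mapsto \omega_0$. Both claims follow.
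\end{proof}

Until Section~\ref{secSummary}, we assume that these necessary conditions hold: $\HL$ has a normalised singular vector $X x \neq 0$ of weight $\hR$, and $\Xb X x = 0$ for each $\eps$. We call an extension \eqref{eqnSES} \emph{normalised} if $\omega_0 = X x$. As usual, an \emph{equivalence} of extensions is an isomorphism that induces the identity on $\HL$ and on $\HR$.

\begin{proposition} \label{propIso}
Taking the middle term is a bijection from the equivalence classes of normalised extensions to $\mathbb{S}$.
\end{proposition}
\begin{proof}
In a normalised extension, $\sS_{\hL}$ is $\CC x$ if $\hR \neq \hL$, and is a Jordan block spanned by $x$ and $y$ otherwise. Either way, the kernel of $L_0 - \hL$ is $\CC x$. If $\sS = \sS' \oplus \sS''$, then $x$, and with it $\HL$, therefore lies in one summand, say $\sS'$. Now $\HR \cong (\sS' / \HL) \oplus \sS''$ is indecomposable, and $\sS' = \HL$ would make $L_0$ diagonalisable. Hence $\sS'' = 0$, and $\sS$ is staggered.

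Every staggered module arises in this way, since we may rescale $\pi$. Finally, let $\phi \colon \sS \to \widetilde{\sS}$ be a module isomorphism between normalised extensions. It preserves $\CC x$, so after rescaling it is the identity on $\HL$. Write $\phi(y) = a \widetilde{y} + u$ with $u \in \HL_{\hR}$. Applying $L_0 - \hR$ gives $X x = a X x$. Thus $a = 1$ and $\phi$ is an equivalence.
\end{proof}

\section{Cohomology and the Beta-Invariants} \label{secCohom}

\subsection{Data as Cocycles}

In this section, $\Hom$ and $\Ext$ are taken in the category of weight-graded $\uea^+$-modules, in which $L_n$ lowers weights by $n$ and morphisms preserve weights. Let $\CC_{\lambda}$ be the trivial module placed in weight $\lambda$, and set
\[
H^i_{\lambda}(\sM) = \Ext^i (\CC_{\lambda} , \sM).
\]
We say that $\sM$ \emph{lies above} $\lambda$ if $\sM_{\lambda - n} = 0$ for all $n \in \NN = \{0,1,2,\ldots\}$. In that case every $H^i_{\lambda}(\sM)$ vanishes, because $\CC_{\lambda}$ has a free resolution with all weights in $\lambda - \NN$.

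Give $1 \in \uea^+$ the weight $\lambda$ and let $\sI = \uea^+ L_1 + \uea^+ L_2$ be the kernel of $\uea^+ \to \CC_{\lambda}$. Since $\uea^+$ is projective,
\[
H^0_{\lambda}(\sM) = \{ u \in \sM_{\lambda} : \vir^+ u = 0 \}, \qquad
H^1_{\lambda}(\sM) = \frac{\Hom (\sI , \sM)}{\{ A \mapsto A u : u \in \sM_{\lambda} \}} .
\]
A \emph{cocycle} $f \in \Hom(\sI,\sM)$ is determined by the pair $(f(L_1), f(L_2))$. A pair $(u_1,u_2) \in \sM_{\lambda-1} \oplus \sM_{\lambda-2}$ occurs exactly when $U_1 u_1 + U_2 u_2 = 0$ for every relation $U_1 L_1 + U_2 L_2 = 0$ in $\uea^+$. For $\sM = \HL$ and $\lambda = \hR$, these pairs form the space of \emph{data} $\Omega$ of \cite{KR}, and translations by the pairs $(L_1 u , L_2 u)$ form the space $G$ of \emph{gauge transformations}. So, by definition,
\begin{equation} \label{eqnOmega}
\Omega / G = H^1_{\hR}(\HL).
\end{equation}

Suppose that $z$ is a vector of weight $\lambda$ in some module containing $\sM$, and that $\vir^+ z \subseteq \sM$. We write $[z] \in H^1_{\lambda}(\sM)$ for the class of the cocycle $A \mapsto A z$. It depends only on the coset $z + \sM_{\lambda}$, and it vanishes exactly when this coset contains a vector killed by $\vir^+$. In particular, each extension \eqref{eqnSES} has a well-defined class $[y] \in \Omega / G$.

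\subsection{Simple Modules}

\begin{lemma} \label{lemSimple}
Let $\sR$ be the maximal proper submodule of $\Ver_{\mu}$.
\begin{enumerate}
\item[(a)] $H^0_{\lambda}(\Irr_{\mu}) = 0$ unless $\lambda = \mu$.
\item[(b)] $H^1_{\lambda}(\Irr_{\mu}) = 0$ unless $\Ver_{\mu}$ has a prime singular vector $\chi v_{\mu}$ of weight $\lambda$. If it does, then $f \mapsto f(\chi^{\dagger})$ is an isomorphism from $H^1_{\lambda}(\Irr_{\mu})$ onto the highest weight line of $\Irr_{\mu}$.
\item[(c)] $H^2_{\lambda}(\Irr_{\mu}) = 0$ if $\sR$ lies above $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\sM^{\vee} = \bigoplus_{\nu} (\sM_{\nu})^*$ for the graded dual, with action $(A \varphi)(u) = \varphi(A^{\dagger} u)$. The Shapovalov form identifies $\Irr_{\mu}^{\vee}$ with $\Irr_{\mu}$, so there is an exact sequence
\begin{equation} \label{eqnDual}
0 \longrightarrow \Irr_{\mu} \longrightarrow \Ver_{\mu}^{\vee} \longrightarrow \sR^{\vee} \longrightarrow 0 .
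\end{equation}
Let $\mathcal{P}$ be any graded $\uea^+$-module. Because $\Ver_{\mu}$ is free over $\uea^-$, morphisms $F \colon \mathcal{P} \to \Ver_{\mu}^{\vee}$ correspond bijectively to functionals $\theta$ on $\mathcal{P}_{\mu}$ (extended by zero to the other weights) through
\[
F(p)(A^{\dagger} v_{\mu}) = \theta(A p) \qquad (A \in \uea^+ , \ p \in \mathcal{P}).
\]
The functor $\mathcal{P} \mapsto (\mathcal{P}_{\mu})^*$ is exact, so $\Ver_{\mu}^{\vee}$ is injective. Taking $\mathcal{P} = \CC_{\lambda}$ shows that $H^0_{\lambda}(\Ver_{\mu}^{\vee})$ is zero for $\lambda \neq \mu$ and is the highest weight line for $\lambda = \mu$. It therefore equals $H^0_{\lambda}(\Irr_{\mu})$, which proves (a). The long exact sequence of \eqref{eqnDual} now reduces to
\[
H^{i+1}_{\lambda}(\Irr_{\mu}) \cong H^i_{\lambda}(\sR^{\vee}) \qquad (i \geqslant 0),
\]
and (c) follows.

For (b), note that $H^0_{\lambda}(\sR^{\vee})$ is dual to $(\sR / \vir^- \sR)_{\lambda}$. The prime singular vectors generate $\sR$, and if there are two, neither lies in the submodule generated by the other. They thus give a basis of $\sR / \vir^- \sR$. So $H^1_{\lambda}(\Irr_{\mu})$ is one-dimensional if one of them, $\chi v_{\mu}$, has weight $\lambda$, and is zero otherwise. In the first case, it is spanned by the class of $f(A) = A \varphi$, where $\varphi \in (\Ver_{\mu}^{\vee})_{\lambda}$ vanishes on $\vir^- \sR$ and $\varphi(\chi v_{\mu}) = 1$. For this cocycle, $f(\chi^{\dagger})(v_{\mu}) = \varphi(\chi v_{\mu}) = 1$. For a coboundary the same formula gives $0$, because elements of $\Irr_{\mu} \subseteq \Ver_{\mu}^{\vee}$ vanish on $\sR$.
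\end{proof}

\subsection{Highest Weight Modules}

The next result is the heart of the proof. It allows the singular vector $Y v_h$ to vanish in $\sM$, and this is what lets us use it twice.

\begin{theorem} \label{thmKey}
Let $\sM$ be a non-zero quotient of $\Ver_h$, with $x$ the image of $v_h$. Let $Y v_h$ be a normalised singular vector of $\Ver_h$ of weight $\lambda$ and rank $r$. Let $w_j = Y_j x$, for $1 \leqslant j \leqslant d$, be the singular vectors of $\sM$ of rank $r-1$, and factor $Y = \chi_j Y_j$ in $\uea^-$.

Then every class in $H^1_{\lambda}(\sM)$ has a representative $f$ with values in $\sM^{r-1}$. The numbers $\beta_j$ defined by
\begin{equation} \label{eqnBeta}
f(\chi_j^{\dagger}) \equiv \beta_j w_j \pmod{\textstyle \sum_{i \neq j} \uea w_i}
\end{equation}
depend only on the class, and they give an isomorphism $H^1_{\lambda}(\sM) \cong \CC^d$.
\end{theorem}
\begin{proof}
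Let $\Irr_{\mu}$ be a summand of the layer $\sM^k / \sM^{k+1}$ in \eqref{eqnLayers}. The prime singular vectors of $\Ver_{\mu} \subseteq \Ver_h$ are those of rank $k+1$ in $\Ver_h$, whereas the only one of weight $\lambda$ has rank $r$. By Lemma~\ref{lemSimple},
\[
H^0_{\lambda}(\Irr_{\mu}) = 0 \quad \text{if } k \neq r, \qquad H^1_{\lambda}(\Irr_{\mu}) = 0 \quad \text{if } k \neq r-1 .
\]
The submodule $\Ver_h^{r+1}$ is properly contained in $\uea Y v_h$, so it lies above $\lambda$. Its image $\sM^{r+1}$ therefore has no cohomology at weight $\lambda$. When $k = r$, it is also the maximal proper submodule of $\Ver_{\mu}$, so that $H^2_{\lambda}(\Irr_{\mu}) = 0$. Combining the layers with the long exact sequence, we obtain
\[
H^0_{\lambda}(\sM / \sM^{r-1}) = H^1_{\lambda}(\sM / \sM^{r-1}) = 0 \qquad \text{and} \qquad H^1_{\lambda}(\sM^r) = H^2_{\lambda}(\sM^r) = 0 .
\]
By the long exact sequence again, both natural maps in
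\begin{equation} \label{eqnZigzag}
H^1_{\lambda}(\sM) \longleftarrow H^1_{\lambda}(\sM^{r-1}) \longrightarrow H^1_{\lambda}(\sM^{r-1} / \sM^r) = \bigoplus_{j=1}^d H^1_{\lambda}(\Irr_{\mu_j})
\end{equation}
are isomorphisms, where $\mu_j$ is the weight of $w_j$. Lemma~\ref{lemSimple}(b) identifies the $j$-th summand with $\CC$ by evaluation at $\chi_j^{\dagger}$. Since $\sM^r$ has no vectors of weight $\mu_j$, this evaluation is \eqref{eqnBeta}.
\end{proof}

Take $\sM = \HL$ and $Y = X$. If $\chi_j^{\dagger} = U_1 L_1 + U_2 L_2$, then the left side of \eqref{eqnBeta} is $U_1 \omega_1 + U_2 \omega_2$. The $\beta_j$ are thus the \emph{beta-invariants} $\beta$ or $\beta_{\pm}$ exactly as defined in \cite[Section~6.5]{KR}. For comparison, the surjectivity of the left arrow in \eqref{eqnZigzag} is the Projection Lemma of \cite{KR}, and the right arrow replaces the case analysis of \cite[Sections~6.3--6.5]{KR}.

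\begin{remark} \label{remNatural}
Equation \eqref{eqnBeta} persists in any non-zero quotient of $\sM$. Mapping a class to the cohomology of the quotient therefore preserves $\beta_j$ whenever $w_j$ survives.
\end{remark}

\begin{example}
At $c=0$, the singular vectors of $\Ver_0$ of ranks $0,1,2,3$ have weights $\{0\}$, $\{1,2\}$, $\{5,7\}$, $\{12,15\}$. Take $\lambda = 7$, which belongs to the most involved case, (2$'$), of \cite{KR}. The factor $\Irr_0$ has first cohomology only at weights $1$ and $2$. The factors $\Irr_5$ and $\Irr_7$ agree with injective modules below weight $12$. Only $\Irr_1$ and $\Irr_2$ contribute, so $H^1_7(\Ver_0) \cong \CC^2$.
\end{example}

\section{Construction for Verma Right Modules} \label{secVerma}

When the right module is Verma, every class is realised exactly once. The argument is the usual one behind Shapiro's lemma, and is a form of the construction used in \cite{Roh,KR}.

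\begin{proposition} \label{propVerma}
For each $\xi \in H^1_{\hR}(\HL)$, there is a normalised extension $\check{\sS}_{\xi}$ of $\Ver_{\hR}$ by $\HL$ with $[y] = \xi$. It is unique up to equivalence.
\end{proposition}
\begin{proof}
Let $f$ represent $\xi$. Extend the action of $\uea^{\geqslant 0}$ from $\HL$ to $\mathcal{B} = \HL \oplus \CC y$ by
\[
L_0 y = \hR y + X x, \qquad L_n y = f(L_n) \quad (n > 0).
\]
The commutation relations among the positive modes hold on $y$ because $f$ is $\uea^+$-linear. The relation $[L_0 , L_n] = -n L_n$ holds on $y$ because $f(L_n)$ has weight $\hR - n$ and $L_n X x = 0$.

The functor $\Ind = \uea \otimes_{\uea^{\geqslant 0}} (-)$ is exact by the Poincar\'e-Birkhoff-Witt theorem, so we have an exact sequence
\[
0 \longrightarrow \Ind \HL \longrightarrow \Ind \mathcal{B} \longrightarrow \Ver_{\hR} \longrightarrow 0 .
\]
Let $\mathcal{K}$ be the kernel of the surjection $\Ind \HL \to \HL$, $A \otimes u \mapsto A u$. Then $\check{\sS}_{\xi} = (\Ind \mathcal{B}) / \mathcal{K}$ is an extension of $\Ver_{\hR}$ by $\HL$. It contains $\mathcal{B}$ as a $\uea^{\geqslant 0}$-submodule, so it is normalised and $[y] = \xi$.

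In any other normalised extension $\sS$ of $\Ver_{\hR}$ with class $\xi$, we may choose $y$ so that its cocycle is $f$. Then $\HL \oplus \CC y \subseteq \sS$ is a copy of $\mathcal{B}$. The induced map $\Ind \mathcal{B} \to \sS$ kills $\mathcal{K}$. The resulting map $\check{\sS}_{\xi} \to \sS$ induces the identity on $\HL$ and on $\Ver_{\hR}$, so it is an equivalence.
\end{proof}

\section{Arbitrary Right Modules} \label{secGeneral}

Now let $\sJ \neq 0$, and denote the weight of $\Xb v_{\hR}$ by $\lambda^{\eps}$. We must decide when $\check{\sS}_{\xi}$ descends to an extension of $\HR$.

\begin{lemma} \label{lemHom}
$\Hom_{\uea}(\sJ' , \HL) = 0$ for every submodule $\sJ' \subseteq \sJ$.
\end{lemma}
\begin{proof}
The module $\sJ'$ is generated by singular vectors $Y v_{\hR}$ with $Y \in \sum_{\eps} \uea^- \Xb$. The singular vector of $\Ver_{\hL}$ of the same weight is $Y X v_{\hL}$, and its image $Y X x$ in $\HL$ is zero. So $\HL$ has no singular vector of that weight, and every homomorphism kills $Y v_{\hR}$.
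\end{proof}

The vector $\Xb y \in \check{\sS}_{\xi}$ projects onto a singular vector of $\Ver_{\hR}$, so $\vir^+$ maps it into $\HL$. This defines the \emph{obstruction classes}
\[
o^{\eps}(\xi) = [\Xb y] \in H^1_{\lambda^{\eps}}(\HL).
\]
They do not depend on the choice of $y$, since another choice changes $\Xb y$ by an element of $\HL$.

\begin{proposition} \label{propGeneral}
A normalised extension of $\HR$ by $\HL$ with $[y] = \xi$ exists if and only if $o^{\eps}(\xi) = 0$ for each $\eps$, and it is then unique up to equivalence. Each $o^{\eps}$ is an affine function of $\xi$.
\end{proposition}
\begin{proof}
As $\Hom_{\uea}(\sJ , \HL) = 0$, we have an exact sequence
\[
0 \longrightarrow \Ext^1_{\uea}(\HR , \HL) \longrightarrow \Ext^1_{\uea}(\Ver_{\hR} , \HL) \longrightarrow \Ext^1_{\uea}(\sJ , \HL).
\]
The first map pulls an extension $\sS$ back along $\Ver_{\hR} \to \HR$. The pull-back maps onto $\sS$, fixing $\HL$ and taking $y$ to $y$, so both have the same $\omega_0$, $\omega_1$ and $\omega_2$. Uniqueness now follows from Proposition~\ref{propVerma}. Moreover, $\sS$ exists if and only if $\check{\sS}_{\xi}$ splits over $\sJ$, meaning that the inclusion $\sJ \subseteq \Ver_{\hR}$ lifts to a homomorphism $\sJ \to \check{\sS}_{\xi}$.

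Such a lift takes $\Xb v_{\hR}$ to a singular vector in $\Xb y + \HL_{\lambda^{\eps}}$, so it forces $o^{\eps}(\xi) = 0$. Conversely, if $o^{\eps}(\xi) = 0$, then this coset contains a vector $\overline{y}{}^{\eps}$ killed by $\vir^+$. It is singular, because $(L_0 - \lambda^{\eps}) \overline{y}{}^{\eps} = \Xb \omega_0 = 0$. It therefore defines a lift on the Verma module $\uea \Xb v_{\hR}$. If $\mathbf{n} = 2$, the difference of the two lifts maps the intersection of their domains into $\HL$, and so vanishes by Lemma~\ref{lemHom}. The lifts thus glue to one on $\sJ$.

Finally, $L_i \Xb$ annihilates $v_{\hR}$ for $i = 1,2$, so it equals $U_0 (L_0 - \hR) + U_1 L_1 + U_2 L_2$ for some $U_0, U_1, U_2 \in \uea$ that do not depend on $\xi$. Hence
\[
L_i \Xb y = U_0 X x + U_1 \omega_1 + U_2 \omega_2 .
\]
The cocycle of $\Xb y$ is thus an affine function of $(\omega_1 , \omega_2) \in \Omega$, and so $o^{\eps}$ is affine on $\Omega / G$.
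\end{proof}

It remains to put coordinates on the obstructions. Let $\rho$ be the rank of $X x$ and $\overline{\rho}$ that of the $\Xb v_{\hR}$. The singular vector $\Xb X v_{\hL}$ has weight $\lambda^{\eps}$ and rank $\rho + \overline{\rho}$. Theorem~\ref{thmKey}, with $Y = \Xb X$, gives
\begin{equation} \label{eqnAux}
H^1_{\lambda^{\eps}}(\HL) \cong \CC^{\mathbf{g}},
\end{equation}
where $\mathbf{g}$ is the number of singular vectors of $\HL$ of rank $\rho + \overline{\rho} - 1$. The coordinates $\overline{\beta}{}^{\eps}_j$ of the classes $o^{\eps}(\xi)$ are the $\mathbf{gn}$ \emph{auxiliary beta-invariants}.

These are the same numbers as in \cite[Section~7.3]{KR}. There, \eqref{eqnBeta} is applied to $[\Xb y]$ in the normalised extension $\mathcal{T}$ of $\Ver_{\hR}$ by $\Ver_{\hL}$ whose beta-invariants are those of $\xi$, and a coordinate is kept when its singular vector survives in $\HL$. Since $X x \neq 0$, all singular vectors of rank $\rho - 1$ survive in $\HL$. By Remark~\ref{remNatural}, the quotient of $\mathcal{T}$ by the kernel of $\Ver_{\hL} \to \HL$ is therefore $\check{\sS}_{\xi}$. The same remark, applied at weight $\lambda^{\eps}$, shows that the coordinates kept are our $\overline{\beta}{}^{\eps}_j$.

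\begin{example}
Let $c = -2$, $\HL = \Ver_0 / \Ver_3$ and $\HR = \Ver_1 / \Ver_3$. Then $X = L_{-1}$, $\overline{X} = L_{-1}^2 - 2 L_{-2}$ and $\rho = \overline{\rho} = \mathbf{g} = 1$. With $L_1 y = \beta x$ and $L_2 y = 0$, the commutation relations give
\[
L_1 \overline{X} y = (\beta + 4) L_{-1}^2 x - 2 \beta L_{-2} x, \qquad L_2 \overline{X} y = (6 \beta - 2) L_{-1} x .
\]
The vector $z = \overline{X} y + \frac{1}{2} \beta L_{-3} x$ represents the same class, and its cocycle takes values in $\uea L_{-1} x$. Since $(L_1^2 - 2 L_2) z = (12 - 15 \beta) L_{-1} x$, we have $\overline{\beta} = 12 - 15 \beta$. So there is exactly one staggered module, with $\beta = \frac{4}{5}$, as found in \cite[Section~7.3]{KR}.
\end{example}

\section{Summary of Results} \label{secSummary}

We now drop the standing assumption of Section~\ref{secStag} and collect what has been proved.

\begin{theorem}[Kyt\"ol\"a and Ridout {\cite[Theorem~8.1]{KR}}] \label{thmMain}
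Let $\HL$ and $\HR = \Ver_{\hR} / \sJ$ be highest weight modules with the same central charge and with highest weights $\hL$ and $\hR$. Let $\mathbb{S}$ be the set of isomorphism classes of staggered modules fitting into \eqref{eqnSES}. Write:
\begin{itemize}
\item $\omega_0$ for the normalised singular vector of $\HL$ of weight $\hR$ and $\rho$ for its rank, with $\omega_0 = 0$ if there is no such vector;
\item $\Xb v_{\hR}$ for the $\mathbf{n} \leqslant 2$ singular vectors generating $\sJ$, and $\overline{\rho}$ for their rank when $\mathbf{n} > 0$;
\item $\mathbf{b} \leqslant 2$ for the number of singular vectors of $\HL$ of rank $\rho - 1$;
\item $\mathbf{g} \leqslant 2$ for the number of singular vectors of $\HL$ of rank $\rho + \overline{\rho} - 1$, when $\mathbf{n} > 0$.
\end{itemize}
Then $\mathbb{S}$ is empty unless $\omega_0 \neq 0$ (so that $\hR - \hL \in \NN$) and $\Xb \omega_0 = 0$ for each $\eps$. When these conditions hold:
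\begin{enumerate}
\item[(i)] The vector space $\Omega / G$ has dimension $\mathbf{b}$, and the beta-invariants are linear coordinates on it.
\item[(ii)] The map $\sS \mapsto [y]$ identifies $\mathbb{S}$ with the affine subspace of $\Omega / G$, possibly empty, on which the $\mathbf{gn}$ auxiliary beta-invariants vanish.
\item[(iii)] In particular, $\mathbb{S} = \Omega / G$ if $\mathbf{n} = 0$ or $\mathbf{g} = 0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The necessary conditions are Proposition~\ref{propNecessary}. Part (i) is \eqref{eqnOmega} together with Theorem~\ref{thmKey} for $Y = X$. By Proposition~\ref{propIso}, $\mathbb{S}$ is the set of equivalence classes of normalised extensions. Parts (ii) and (iii) then follow from Proposition~\ref{propVerma} when $\mathbf{n} = 0$, and from Proposition~\ref{propGeneral} and \eqref{eqnAux} when $\mathbf{n} > 0$.
\end{proof}

Kyt\"ol\"a and Ridout also expect that $\dim \mathbb{S} = \mathbf{b} - \mathbf{gn}$, apart from an explicit family of exceptions. That expectation is not part of their theorem and is not addressed here.

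\end{document}
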